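# Hyperbolic links of tori in simply connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the standard smooth manifolds $S^4$, $\#_k(S^2\times S^2)$ and $\#_k(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$, $k\ge1$, each contain infinitely many links of tori with finite-volume hyperbolic complement. This answers a question of Chu and Reid. It also determines, up to homeomorphism, the closed simply connected smooth 4-manifolds that contain such a link. We then construct such links in simply connected manifolds of dimensions 5 to 8, including one in $\#_{63}(S^2\times S^3)$.

## 1. Introduction

A *hyperbolic link* in a closed smooth $d$-manifold $X$ is a union $L$ of disjoint smoothly embedded $(d-2)$-tori such that $X\setminus L$ has a complete hyperbolic metric of finite volume. Two links are *equivalent* if the pairs $(X,L)$ are homeomorphic.

### Previous results

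- Ivanšić [I1] found a hyperbolic link of five tori in a manifold homeomorphic to $S^4$. He also found hyperbolic links in simply connected manifolds of Euler characteristic $2n$. The five-torus example lies in the standard $S^4$. This is proved in [I2] and is the main theorem of Saratchandran's paper [S1].
- Ivanšić, Ratcliffe and Tschantz [IRT] found more examples in simply connected manifolds, including manifolds homeomorphic to $S^4$. Saratchandran found examples in the standard $S^2\times S^2$ [S2] and in manifolds homeomorphic to $\#_{2k}(S^2\times S^2)$ [S3].
- Martelli [M] described Ivanšić's link explicitly and showed that its components are unknotted. He also found hyperbolic links in $\mathbb{RP}^4$ and in a product of two genus-two surfaces.
- A closed simply connected smooth 4-manifold containing a hyperbolic link is homeomorphic to $S^4$, $\#_k(S^2\times S^2)$ or $\#_k(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$ [S3, Theorem 1.2].

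Chu and Reid asked whether the last family occurs for even one value of $k$ ([CR1, Question 7.7]; see also [CR2, §1]). Martelli [M, Question 5] asked for a hyperbolic link in $S^5$, or more generally in a closed manifold "of some simple kind" of dimension at least 5. I know of no earlier answer to either question.

### New results

**Theorem A.** *Each of the manifolds*
$$S^4,\qquad \#_k(S^2\times S^2),\qquad \#_k(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)\qquad(k\ge1),$$
*with its standard smooth structure, contains infinitely many pairwise inequivalent hyperbolic links. They can be chosen with 5 components in $S^4$, and with 14 components in $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.*

The main new content is the non-spin family, for every $k$. Existence in the spin family could also be deduced from [I1] and [M] using cyclic branched covers. Here it comes out of the same construction as the non-spin case.

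**Corollary B.** *For a closed simply connected smooth 4-manifold $X$, the following are equivalent.*

1. *$X$ has signature zero.*
2. *$X$ is homeomorphic to a smooth manifold that contains a hyperbolic link.*
3. *$X\#_m(S^2\times S^2)$ contains a hyperbolic link for all large $m$.*

*Proof.* Both (2) and (3) imply (1), by [S3, Theorem 1.2]. If (1) holds, $X$ has the intersection form of a manifold $X'$ in Theorem A. Then $X$ is homeomorphic to $X'$ by Freedman [F]. By Wall [Wl], the two become diffeomorphic after adding enough copies of $S^2\times S^2$. ∎

**Theorem C.** *For $d=5,6,7,8$ there is a closed simply connected spin $d$-manifold containing a hyperbolic link. In dimension five, $\#_{63}(S^2\times S^3)$ contains a hyperbolic link of 18 three-tori.*

Theorem C addresses the general form of Martelli's question. The case of $S^5$ is not settled here, and neither is the case of exotic smooth structures in dimension four.

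**Conventions.** A *Dehn filling* attaches $T^{d-2}\times D^2$ to a boundary torus. It is determined by its *slope*, the primitive class of $\partial D^2$. If all cusps of a hyperbolic manifold have torus sections and are filled, the core tori form a hyperbolic link. PL homeomorphic smooth 4-manifolds are diffeomorphic, so we use PL handle decompositions freely. We write $DY$ for the double of $Y$ along its boundary, and $I$ for an interval.

## 2. Coloured polytopes and their fillings

We use the standard colouring construction [IMM, §1], together with the idea of Dehn filling the polytope itself [MR, M].

Let $P\subset\mathbb H^d$ be a right-angled polytope of finite volume. Truncating its ideal vertices gives a compact simple polytope $\hat P$. It has one new cubical facet, called a *cap*, for each ideal vertex. The facets of $P$ at an ideal vertex form $d-1$ *opposite pairs*.

Colour the facets of $P$ by a set $\mathcal C$ so that adjacent facets have different colours. Take a copy $\hat P_\omega$ of $\hat P$ for each subset $\omega\subset\mathcal C$, and call it a *chamber*. Glue $\hat P_\omega$ to $\hat P_{\omega\triangle\{i\}}$ by the identity along the facets of colour $i$.

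The result is the compact core of an orientable finite-volume hyperbolic manifold $M$. If $h$ colours are absent at an ideal vertex, then $2^h$ cusps lie over it. Each cusp section is a product of $d-1$ circles, one for each opposite pair. A circle consists of two intervals if its pair is monochromatic, and of four otherwise.

Now *mark* one opposite pair $\{F,F'\}$ at each ideal vertex. Cut the cap in half, parallel to $F$ and $F'$, and add one half to $F$ and the other to $F'$. Let $U_i$ be the union of the enlarged facets of colour $i$, and put $U_\omega=\bigcup_{i\in\omega}U_i$. Let $X$ be obtained by gluing the chambers along the sets $U_i$.

Then $X$ is the Dehn filling of $M$ along the circles of the marked pairs. Indeed, on a boundary torus $T^{d-2}\times S^1$, the extra gluing folds the marked circle onto an interval or a cross. This turns its collar $S^1\times I$ into a disc.

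The enlarged facets are dual to a triangulation $K$ of $S^{d-1}$. It is obtained from the dual of $P$ by subdividing each cross-polytope along its marked diagonal. The simplices of $K$ are of two kinds:

- sets of pairwise adjacent facets;
- a marked pair, together with a set of pairwise adjacent facets each adjacent to both members of the pair.

"Adjacent" always refers to $P$. Note that a facet adjacent to both members of an opposite pair contains their ideal vertex. The set $U_\omega$ is a regular neighbourhood of the full subcomplex $K_\omega$ spanned by the vertices with colour in $\omega$.

**Lemma 1.**

1. *$X$ is spin.*
2. *If every $K_{\{i\}}$ is connected and any two colours are joined by an edge of $K$, then $X$ is simply connected.*
3. *$H_2(X;\mathbb Z)\cong\bigoplus_{\omega\subset\mathcal C}H_1(K_\omega;\mathbb Z)$.*

*Proof.* The manifold $X$ is obtained from a ball by doubling repeatedly along codimension-zero parts of the boundary. Such a double of a spin manifold is spin, which gives (1).

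Statement (2) is Davis's criterion [D, Theorem 9.1.3] for the reflection group $(\mathbb Z/2)^{\mathcal C}$ with chamber the ball $\hat P$. Statement (3) follows from Davis's formula $H_*(X)\cong\bigoplus_\omega H_*(\hat P,U_\omega)$ [D, Theorem 8.1.2]. ∎

## 3. Four lemmas in dimension four

The first lemma is the classical five-dimensional argument of Mazur and Andrews–Curtis.

**Lemma 2.** *Let $Y$ be an oriented 4-dimensional handlebody with one 0-handle, $m$ 1-handles, $m+k$ 2-handles and no other handles. Suppose the generators $x_1,\dots,x_m$ and $m$ of the relators $r_1,\dots,r_m$ can be ordered so that $r_i$ becomes $x_i^{\pm1}$ when $x_1,\dots,x_{i-1}$ are deleted. Then $DY$ is diffeomorphic to $\#_k(S^2\times S^2)$ if it is spin, and to $\#_k(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$ otherwise.*

*Proof.* We have $DY=\partial(Y\times I)$. The 2-handles of $Y\times I$ are attached along circles in a 4-manifold, where homotopy implies isotopy. So $r_1$ cancels $x_1$, which deletes $x_1$ from the other relators. Repeating this leaves $B^5$ with $k$ 2-handles attached along an unlink.

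Its boundary is a connected sum of $k$ copies of $S^2\times S^2$ or $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Finally, use the diffeomorphism $(S^2\times S^2)\#\mathbb{CP}^2\cong\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2\#\mathbb{CP}^2$. ∎

Suppose $T^2\times I\subset\partial Y^\circ$, and let $\gamma\in H_1(T^2)$ be primitive. The *half-filling* with slope $\gamma$ is
$$Y_\gamma=Y^\circ\cup_{T^2\times I}(D^2\times S^1\times I),\qquad \partial D^2\mapsto\gamma .$$
It adds a 2-handle along $\gamma$, and a 3-handle along the sphere obtained by compressing $T^2$ along $\gamma$.

Let $N$ be the double of $Y^\circ$ along the closure $Z$ of $\partial Y^\circ\setminus(T^2\times I)$. Then $\partial N=T^2\times S^1$, and $DY_\gamma$ is the Dehn filling of $N$ with slope $\gamma$.

**Lemma 3.** *If $Y^\circ$ is simply connected and some $\partial Y_\gamma$ is connected, then $DY_\gamma$ is non-spin for infinitely many $\gamma$.*

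*Proof.* The set $Z$ is the complement of two solid tori in the connected 3-manifold $\partial Y_\gamma$, so it is connected. Hence $N$ is simply connected and has at most one spin structure. If it has none, we are done.

Otherwise, the induced spin structure on $\partial N=T^3$ differs from the translation-invariant one by a class $q\in H^1(T^3;\mathbb Z/2)$. The translation-invariant structure is non-bounding on every linear circle. So the spin structure of $N$ extends over the filling only if $q(\gamma)=1$.

The linear form $q$ vanishes on some nonzero element of $H_1(T^2;\mathbb Z/2)$, and this element has infinitely many primitive lifts $\gamma$. ∎

**Lemma 4.** *If infinitely many systems of slopes on a finite-volume hyperbolic 4-manifold $M$ give fillings diffeomorphic to $X$, then $X$ contains infinitely many inequivalent hyperbolic links.*

*Proof.* An equivalence between two of the core links induces an outer automorphism of $\pi_1M$ taking meridians to meridians, up to sign. Distinct slopes are not conjugate in $\pi_1M$, and $\operatorname{Out}(\pi_1M)$ is finite by Mostow–Prasad rigidity. So each equivalence class contains only finitely many of these links. ∎

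**Lemma 5.** *Let $\partial B^4=U\cup V$, where $U$ and $V$ are compact connected 3-manifolds meeting along their common boundary.*

1. *If $U$ or $V$ is simply connected, both are balls.*
2. *If $\pi_1U$ and $\pi_1V$ are free, both are handlebodies of the same genus $g$. Gluing $B^4$ along $U$ to the boundary of a 4-manifold then amounts to attaching $g$ 2-handles. When $g=1$, the belt circle is the core of $V$.*

*Proof.* The common boundary is connected. Alexander's theorem gives (1), and also shows that $U$ and $V$ are irreducible.

In case (2) they are therefore handlebodies [H, Chapter 5]. By Waldhausen [Wd], this Heegaard splitting of $S^3$ is standard. So $(B^4,U)$ is a boundary connected sum of $g$ copies of $(D^2\times D^2,\partial D^2\times D^2)$. ∎

We check freeness with the following case of van Kampen's theorem.

> $(*)$ A connected finite union of simply connected compact polyhedra, no three of which meet, has free fundamental group.

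## 4. Theorem A, except for $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$

### 4.1 The polytope

Fix $n\ge1$, and use the upper half-space model with boundary coordinates $(x,y,z)$. Let $Q_n$ be the region over the box $[0,n]\times[0,1]^2$ lying outside the unit hemispheres centred at the integer points of the box with even coordinate sum.

Any two bounding hyperplanes are orthogonal or disjoint in $\mathbb H^4$. The polytope $Q_1$ is the right-angled polytope $P^4$ of [IMM], whose orbifold Euler characteristic is $1/16$. The polytope $Q_n$ is a row of $n$ mirror copies of it.

Write $\bar j\in\{0,1\}$ for the parity of $j$. The facets of $Q_n$ are:

- the hemispheres $A_j$ centred at $(j,\bar j,0)$ and $B_j$ centred at $(j,1-\bar j,1)$, for $0\le j\le n$;
- the walls $A_{-1}=\{x=0\}$, $A_{n+1}=\{x=n\}$, $W_0=\{y=0\}$, $W_1=\{y=1\}$, $E=\{z=0\}$ and $E'=\{z=1\}$.

Two walls are adjacent unless they are parallel. A wall and a hemisphere are adjacent exactly when the centre lies on the wall. Two hemispheres are adjacent exactly when their indices differ by at most one.

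The following is therefore a colouring:
$$a:\ A_{\rm odd},\qquad b:\ W_1,\,B_{\rm odd},\qquad c:\ A_{\rm even},\qquad d:\ W_0,\,B_{\rm even},\qquad e:\ E,\,E'.$$

The ideal vertices are $\infty$ and the integer points of the box with odd coordinate sum. We mark them as follows. In the last row, $B_{-1}$ and $B_{n+1}$ stand for $A_{-1}$ and $A_{n+1}$.

| Ideal vertex | Marked pair | Other opposite pairs |
|---|---|---|
| $\infty$ | $E,E'$ | $(W_0,W_1)$, $(A_{-1},A_{n+1})$ |
| $\alpha_j=(j,1-\bar j,0)$ | $A_{j-1},A_{j+1}$ | $(A_j,W_{1-\bar j})$, $(B_j,E)$ |
| $\beta_j=(j,\bar j,1)$ | $B_j,W_{\bar j}$ | $(B_{j-1},B_{j+1})$, $(A_j,E')$ |

Let $M_n$ be the resulting hyperbolic manifold and $X_n$ its filling. Every Dehn filling of $M_n$ has Euler characteristic $32n/16=2n$. When $n=1$, all colours occur at each of the five ideal vertices, so $M_1$ has five cusps.

**Lemma 6.** *The set $U_\omega$ is a ball if $\omega$ is a single colour or one of*
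$$ae,\quad ce,\quad be,\quad de,\quad ab,\quad cd.$$
*For every nonempty proper subset $\omega$, the set $U_\omega$ and its complement form a Heegaard splitting of $S^3$.*

*Proof.* All marked pairs are monochromatic. The complexes $K_a$ and $K_c$ are paths, $K_b$ and $K_d$ are stars, and $K_e$ is an edge.

We claim that $K$ is a flag complex. A clique has at most two vertices of each colour. Suppose it contains a marked pair. Its other vertices then have other colours, so they are adjacent to both members of the pair and contain the corresponding ideal vertex. They cannot include a second marked pair, because only one pair is marked at that vertex. So the clique is a simplex.

Consequently $K_{ae}$ and $K_{ce}$ are cones with apex $E$, while $K_{be}$ and $K_{de}$ are cones with apex $E'$. Likewise $K_{ab}$ is a cone with apex $W_1$, and $K_{cd}$ is a cone with apex $W_0$.

Any two colours are joined by an edge: for pairs not involving $e$, use the clique $A_0,A_1,B_0,B_1$. Thus every nonempty $U_\omega$ is connected. Lemma 5(1) gives the first assertion, and also covers the case $|\omega|=4$.

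Every set of two or three colours is a disjoint union of two of the sets in the first assertion. So $(*)$ and Lemma 5(2) give the remaining cases. ∎

### 4.2 The spin manifolds

Let $Y$ be the union of the 16 chambers with $e\notin\omega$, so that $X_n=DY$. Add these chambers one at a time, in an order compatible with inclusion of subsets. The chamber $\omega$ meets the earlier chambers exactly along $U_\omega$.

By Lemmas 5 and 6, $Y$ consists of a 0-handle and 2-handles. There are $n-1$ of the latter, since $\chi(Y)=n$. Lemmas 1(1) and 2 give
$$X_n\cong\#_{n-1}(S^2\times S^2),$$
which means $S^4$ when $n=1$.

To obtain infinitely many links we twist along a solid torus, as in Montesinos [Mo]. All five colours occur at $\beta_0$, so a single cusp lies over it. Let $N_0$ be $X_n$ with this cusp left unfilled, and let $\mu$ be its marked circle.

The facet $B_0$ is a triangular bipyramid with ideal vertices $\alpha_0,\beta_0,\beta_1$. After truncation, its boundary is divided into five discs:

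- one of colour $a$, where $A_{-1}$ and $A_1$ are joined across the cap at $\alpha_0$;
- one of colour $b$, where $B_1$ and $W_1$ are joined across the cap at $\beta_1$;
- one on the cap at $\beta_0$;
- two disjoint discs of colours $c$ and $e$, lying on $A_0$ and $E'$.

This is the pattern of a triangular prism whose ends are the last two discs. Reflecting the triangle in its sides $a,b$ gives a disc. Reflecting the interval in its ends $c,e$ gives a circle. So the copies of $B_0$ form a properly embedded solid torus $H\subset N_0$, and $\mu$ crosses $\partial H$ once.

On a bicollar $H\times[0,1]$, rotate the circle factor of $H\times\{t\}$ through the angle $2\pi t$. After smoothing, this extends by the identity to a diffeomorphism of $N_0$. It fixes the class $\lambda\in H_1(\partial N_0)$ of the circle factor and sends $\mu$ to $\mu+\lambda$.

Hence all the slopes $\mu+m\lambda$ give $X_n$. Lemma 4 proves Theorem A in the spin case.

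### 4.3 The non-spin manifolds with $k\ge2$

Let $n=k+1\ge3$, and let $\Pi$ be the cap at $\beta_1$. Its pairs of opposite faces have colours $(b,b)$, $(d,d)$ and $(a,e)$. The colour $c$ is absent, so two cusps lie over $\beta_1$. One lies in the chambers with $c\in\omega$, and the other in those with $c\notin\omega$.

Leave the first of these cusps unfilled, and fill every other cusp as before. In other words, remove $\Pi$ from $U_b$ in the chambers with $c\in\omega$. Let $Y^\circ$ be the resulting union of the chambers with $e\notin\omega$.

Eight copies of $\Pi$ form a product $T^2\times I\subset\partial Y^\circ$, where $T^2$ is the product of the $b$-circle and the $d$-circle. For every half-filling $Y_\gamma$, the double $DY_\gamma$ is a Dehn filling of $M_n$.

**Step 1: $Y^\circ$ consists of a 0-handle and 2-handles.**

Removing $\Pi$ splits $U_b$ into two disjoint balls. One is $b'=B_1$. The other, $b''$, contains $W_1$ and $B_3$. Both meet $U_c$, because $A_2$ is adjacent to both $B_1$ and $B_3$. This is where we use $n\ge3$.

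The attaching region of a chamber differs from that in §4.2 only when $b,c\in\omega$. In those four cases, the attaching region $U'$ and its complement $V'$ are as follows.

| $\omega$ | $U'$ | $V'$ |
|---|---|---|
| $abcd$ | $U_{acd}\cup b'\cup b''$ | $U_e\cup\Pi$ |
| $abc$ | $U_{ac}\cup b'\cup b''$ | $U_{de}\cup\Pi$ |
| $bc$ | $U_c\cup b'\cup b''$ | $(U_{de}\cup\Pi)\cup U_a$ |
| $bcd$ | $U_{cd}\cup b'\cup b''$ | $U_{ae}\cup\Pi$ |

All eight sets are connected. The cube $\Pi$ meets the ball $U_e$ in one face, and it meets the ball $U_{de}$ in a disc made of three faces. So in the first two rows both sides are balls.

In the third row, both fundamental groups are free by $(*)$.

In the last row, $\pi_1U'$ is free by $(*)$. The cube $\Pi$ meets the ball $U_{ae}$ in two opposite faces, so $V'$ is a solid torus. A cross-section of $\Pi$ parallel to those faces is a meridian disc of $V'$.

Step 1 now follows from Lemma 5. In particular, $Y^\circ$ is simply connected.

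**Step 2: every $Y_\gamma$ consists of a 0-handle and 2-handles.**

Shrink the attaching region of the half-filling to a thin product neighbourhood of a torus $T=T^2\times\{t\}$ lying in the chambers with $a\notin\omega$. This region is disjoint from the chambers with $a\in\omega$. We may therefore build $Y_\gamma$ in the following order:

1. the eight chambers $\omega\subset\{b,c,d\}$;
2. the half-filling;
3. the other eight chambers.

The torus $T$ consists of four cross-sections of $\Pi$, lying in the chambers $c$, $bc$, $cd$ and $bcd$. By Step 1, the chamber $bcd$ is a 2-handle whose belt circle meets $T$ transversely in one point.

Isotope $\gamma$ off the cross-section in that chamber. The attaching sphere of the 3-handle of the half-filling then meets this belt circle exactly once, so the two handles cancel. The remaining chambers add only 2-handles. This proves Step 2.

Since $\chi(Y_\gamma)=n$, there are $k$ 2-handles. The boundary $\partial Y_\gamma$ is connected because there are no 3-handles.

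By Lemma 3, infinitely many of the doubles $DY_\gamma$ are non-spin. By Lemma 2 they are diffeomorphic to $\#_k(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$. Lemma 4 finishes the case $k\ge2$.

## 5. The manifold $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$

Here we use a two-fold quotient of the 24-cell block of Kolpakov and Martelli [KM].

### 5.1 The block

Let $C$ be the regular ideal 24-cell, which is right-angled. Its facets lie in the directions $\pm e_1,\dots,\pm e_4$ and $u\in\{\pm1\}^4$. Call the last sixteen facets *inner*, and view them as the vertices of a 4-cube. We use the following incidences.

- Two inner facets are adjacent exactly when they span an edge of the 4-cube. They then meet in an ideal triangle, which we call a *ridge*.
- Every edge of $C$ lies in a facet that is not inner.
- The ideal vertices of $C$ correspond to the 24 square faces of the 4-cube. The cap at such a vertex is (square)$\times I$, and its four side faces lie on the inner facets given by the vertices of that square face.

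Identify the graph of the 4-cube with a product of two 4-cycles. Inner facets are then pairs $(i,j)\in\mathbb Z_4\times\mathbb Z_4$. The orientation-preserving symmetry $g=\operatorname{diag}(-1,-1,1,1)$ acts by $g(i,j)=(i+2,j)$.

Take two copies $C$ and $C'$. Glue each inner facet $u=(i,j)$ of $C$ to $C'$ as follows:

- to the facet $u$, by the identity, if $i+j$ is even;
- to the facet $gu$, by $g$, if $i+j$ is odd.

The cycle of a ridge $\{u,w\}$ consists of $\{u,w\}$ and $\{gu,gw\}$ in both copies. These are four distinct right-angled ridges, and the return map is $g^2=1$. All gluings respect the symmetric system of horoballs. We thus obtain a complete orientable finite-volume hyperbolic manifold with totally geodesic boundary. Let $G$ be its compact truncation.

The cusps correspond to the $g$-orbits of square faces of the 4-cube:
$$S_j=\mathbb Z_4\times\{j\},\qquad T_i=\{i\}\times\mathbb Z_4,\qquad R_{ij}=\{i,i+1\}\times\{j,j+1\}.$$
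In these labels $i$ is taken modulo 2, so there are $4+2+8=14$ cusps.

Each cusp section is $T^2\times I$. For $T_i$ and $R_{ij}$, it consists of four caps and is obtained by doubling a cap along both pairs of side faces. For $S_j$, the even facets glue two caps into (annulus)$\times I$, and the odd facets glue its two ends together. Since $g$ fixes the $I$ factor there and $G$ is orientable, the result is again $T^2\times I$.

Doubling along the geodesic boundary gives a hyperbolic manifold $M$ with 14 cusps, all with section $T^3$. If $Y$ is obtained from $G$ by half-filling some cusps, then $DY$ is a Dehn filling of all 14 cusps of $M$. At a cusp that was not half-filled, the slope is the double of $I$, by the folding description in §2.

### 5.2 Handles

The decomposition into $C$ and $C'$ is dual to a handle decomposition of $G$. It has two 0-handles. It has sixteen 1-handles $x_u=x_{ij}$, where $x_u$ runs from $C$ to $C'$ through the facet $u$ of $C$. It has sixteen 2-handles, one for each $g$-orbit of ridges. The 2-handle of $\{u,w\}$, with $u$ even, is attached along
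$$x_u\,x_{gw}^{-1}\,x_{gu}\,x_w^{-1}.$$

The next table lists these 2-handles, with $i\in\{0,1\}$ and $j\in\mathbb Z_4$.

| 2-handle | Ridge | Generators, each occurring once | Cusps at the three vertices |
|---|---|---|---|
| $h_{ij}$ | $(i,j),(i+1,j)$ | $x_{0j},x_{1j},x_{2j},x_{3j}$ | $S_j,\ R_{ij},\ R_{i,j-1}$ |
| $v_{ij}$ | $(i,j),(i,j+1)$ | $x_{ij},x_{i+2,j},x_{i,j+1},x_{i+2,j+1}$ | $T_i,\ R_{0j},\ R_{1j}$ |

The cocore of each 2-handle is its truncated ridge. So its belt circle crosses the middle torus $T^2\times\{\frac12\}$ of each of the three listed cusps once, and it misses all other cusps.

Half-fill nine cusps as follows, and call the result $Y_\gamma$.

| Cusp | Slope | 2-handle to cancel | Other cusps of that 2-handle |
|---|---|---|---|
| $T_0$ | $x_{00}x_{02}^{-1}$ | $v_{03}$ | $R_{03},R_{13}$ |
| $T_1$ | $x_{10}x_{12}^{-1}$ | $v_{13}$ | $R_{03},R_{13}$ |
| $R_{02}$ | $x_{02}x_{13}^{-1}$ | $h_{03}$ | $S_3,R_{03}$ |
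| $R_{12}$ | $x_{12}x_{23}^{-1}$ | $h_{13}$ | $S_3,R_{13}$ |
| $R_{10}$ | $x_{10}x_{21}^{-1}$ | $h_{11}$ | $S_1,R_{11}$ |
| $R_{01}$ | arbitrary $\gamma$ | $v_{01}$ | $T_0,R_{11}$ |
| $R_{00}$ | $x_{00}x_{11}^{-1}$ | $h_{01}$ | $S_1,R_{01}$ |
| $S_0$ | $x_{00}x_{10}^{-1}$ | $h_{00}$ | $R_{00},R_{03}$ |
| $S_2$ | $x_{12}x_{22}^{-1}$ | $h_{02}$ | $R_{02},R_{01}$ |

Each displayed word is represented by a simple closed curve that passes through two of the squares tiling the relevant torus. In the universal cover of the torus it makes two unit steps without backtracking. It is therefore essential, and so it is a slope. We choose all nine curves disjoint from the belt circles.

In each row, the cusps in the last column either are not half-filled or occur in an earlier row. Work down the table. At each stage, the indicated belt circle meets the attaching sphere of that row's 3-handle once, and misses the attaching spheres of the other remaining 3-handles. We can therefore cancel all nine 3-handles without changing the other 2-handles.

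Next cancel $x_{00}$ against a 0-handle. Fifteen 1-handles and sixteen 2-handles remain.

We now check the hypothesis of Lemma 2. The eight fixed slopes eliminate generators in this order:
$$\begin{array}{c|cccccccc}
\text{slope on}&S_0&T_0&T_1&R_{00}&R_{10}&R_{02}&R_{12}&S_2\\ \hline
\text{eliminates}&x_{10}&x_{02}&x_{12}&x_{11}&x_{21}&x_{13}&x_{23}&x_{22}
\end{array}$$
The seven surviving ridge relators then eliminate the rest:
$$\begin{array}{c|ccccccc}
\text{relator}&h_{12}&v_{02}&v_{12}&v_{11}&v_{10}&h_{10}&v_{00}\\ \hline
\text{eliminates}&x_{32}&x_{03}&x_{33}&x_{31}&x_{30}&x_{20}&x_{01}
\end{array}$$
So Lemma 2 applies to every $Y_\gamma$, with $k=1$. Also $\partial Y_\gamma$ is connected.

The elimination did not use $\gamma$. Hence the manifold $Y^\circ$ obtained from the eight fixed half-fillings is simply connected.

By Lemma 3, infinitely many $DY_\gamma$ are non-spin, and by Lemma 2 these are diffeomorphic to $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Lemma 4 completes the proof of Theorem A. ∎

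## 6. Proof of Theorem C

For $5\le d\le8$ there is a finite-volume right-angled polytope $P^d\subset\mathbb H^d$ dual to the Gosset polytope $(d-4)_{21}$; see [IMM, §1].

Facets of $P^d$ correspond to Gosset vertices, and adjacent facets correspond to edges. Opposite pairs correspond to *diagonals*, meaning pairs of vertices at distance $\sqrt2$ times the edge length. Ideal vertices correspond to the cross-polytope facets, whose centres are the midpoints of the diagonals.

By Lemma 1, we obtain a simply connected spin filling once we find a colouring with two properties:

- **(i)** any two colours occur on a pair of adjacent vertices;
- **(ii)** some set of monochromatic diagonals with distinct midpoints connects each colour class.

We then mark those diagonals, and mark the remaining ideal vertices arbitrarily.

### Dimension 5

The Gosset vertices are the vectors in $\{\pm1\}^4$, with a fifth coordinate equal to the product of the first four. We suppress the fifth coordinate. Let $\varepsilon_i$ be the $i$-th row of
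$$(\varepsilon_{ij})=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},$$
and put $p_i=e_i+\varepsilon_i$ and $q_i=e_i-\varepsilon_i$. The sixteen vertices are $\pm p_i$ and $\pm q_i$. For $i\neq j$ and signs $\sigma,\tau$, the adjacencies are
$$\sigma p_i\sim\tau p_j,\qquad \sigma q_i\sim\tau q_j,\qquad \sigma p_i\sim-\sigma q_i,\qquad \sigma p_i\sim\tau q_j\iff\tau=\sigma\varepsilon_{ij}.$$

Use the eight colours $i^\sigma=\{\sigma p_i,\sigma q_i\}$. Each class is a diagonal with midpoint $\sigma e_i$, and (i) and (ii) hold. At the two remaining ideal vertices, mark $\theta_1=\{p_1,-p_1\}$ and $\theta_2=\{q_2,-q_2\}$.

Seven colours occur at each of the first eight ideal vertices, and all eight occur at the last two. So there are $8\cdot2+2=18$ cusps.

We compute $H_2(X)$ using Lemma 1(3). In the 2-skeleton of $K_\omega$, contract the monochromatic edges. For $i\ne j$, the three edges between $i^\sigma$ and $j^\tau$ are then joined by two bigons, and we collapse them to one edge.

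The edges between $i^+$ and $i^-$ are the two edges $\eta_i^\sigma=\{\sigma p_i,-\sigma q_i\}$, together with $\theta_i$ when $i\le2$. Up to repetitions, which do not affect $H_1$, the triangles are as follows.

- Any three colours with distinct indices span a triangle.
- For $j\ne i$, the edge $\eta_i^\sigma$ spans a triangle with $j^\tau$ exactly when $\tau=\sigma\varepsilon_{ij}$.
- For $j\ne i$, the edge $\theta_i$ spans a triangle with both $j^+$ and $j^-$.

Let $J_\omega$ consist of the cells with no repeated index. It is the 2-skeleton of a join of points and 0-spheres. For nonempty $\omega$ there are three cases.

1. **$\omega=\{i^+,i^-\}$.** The complex is a graph. For $i=1,2,3,4$, its $H_1$ has rank $2,2,1,1$ respectively.
2. **$\omega=\{i^\pm,j^\pm\}$.** Here $J_\omega$ is a 4-cycle. Each $\eta$-edge lies in exactly one triangle and collapses away. A $\theta$-edge, with its two triangles, kills the 4-cycle. So $H_1=\mathbb Z$ for $\{i,j\}=\{3,4\}$, and $H_1=0$ otherwise.
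3. **All other $\omega$.** Now $J_\omega$ is simply connected, so $H_1$ is free abelian on the $\eta$- and $\theta$-edges lying in no triangle. No $\theta$-edge qualifies. The edge $\eta_i^\sigma$ qualifies exactly when $\omega$ consists of $i^+$, $i^-$ and a nonempty subset of the three colours $j^{-\sigma\varepsilon_{ij}}$. This gives $8\cdot7=56$ generators.

Thus $H_2(X)\cong\mathbb Z^{6+1+56}=\mathbb Z^{63}$. By Smale [Sm], a closed simply connected spin 5-manifold is determined up to diffeomorphism by its second homology. Hence $X\cong\#_{63}(S^2\times S^3)$.

### Dimension 6

The vertices are the 27 lines on a cubic surface. Edges are skew pairs, and diagonals are intersecting pairs. In Schläfli's notation, take as colours the nine coplanar triples
$$\{a_i,b_{i+1},c_{i,i+1}\}\ (i\in\mathbb Z_6),\quad\{c_{14},c_{26},c_{35}\},\quad\{c_{25},c_{13},c_{46}\},\quad\{c_{36},c_{15},c_{24}\}.$$

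A line outside a coplanar triple meets exactly one of its members, which gives (i). The three vertex vectors of a coplanar triple sum to zero. So the midpoint of two of them determines the third, which gives (ii).

### Dimension 7

Index the coordinates of $\mathbb R^8$ by $\mathbb Z_7\cup\{\infty\}$. The 56 vertices are $\pm u_{ij}$, where $u_{ij}=4e_i+4e_j-(1,\dots,1)$. The inner product of distinct vertices is $8$ for an edge, $-8$ for a diagonal and $-24$ for an antipodal pair.

As $m$ ranges over $\mathbb Z_7$, the following 28 diagonals partition the vertices:
$$\{u_{\infty,m},-u_{\infty,m+1}\},\qquad\{u_{m,m+1},-u_{m+1,m+2}\},$$
$$\{u_{m,m+2},u_{m+1,m+4}\},\qquad\{-u_{m,m+2},-u_{m+3,m+6}\}.$$
Take them as the colours.

The sums of the pairs in the first two families are $4(e_m-e_{m+1})$ and $4(e_m-e_{m+2})$. In the third family the sum has entries $\pm2$, positive exactly on $m+\{0,1,2,4\}$. In the fourth it has entries $\pm2$, negative exactly on $m+\{0,2,3,6\}$. These 28 vectors have squared norm 32 and are distinct even up to sign. This gives (ii).

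If two colours had no adjacent vertices, their sums would have inner product at most $-32$. They would then be negatives of each other, which is excluded. This gives (i).

### Dimension 8

The vertices are the 240 roots of $E_8$. Edges have inner product 1, and diagonals have inner product 0.

Choose a 4-dimensional subspace $U\subset E_8/2E_8$ on which the quadratic form $q(x)=|x|^2/2 \bmod 2$ vanishes. Colour each root by its coset modulo $U$.

On each of the 15 nonzero cosets, $q$ is a nonconstant affine function. So the coset contains eight classes with $q=1$, that is, eight pairs $\pm v$ of roots. Two roots in the same coset have even inner product. Each colour class therefore consists of an orthogonal basis and its negatives. Any root of another colour has inner product 1 with some member of the class, so (i) holds.

The monochromatic diagonals form 15 copies of a connected edge-transitive graph with 16 vertices and 112 edges. Consider two matroids on this set of edges. The first is the graphic matroid. The second is the partition matroid whose independent sets are those with distinct midpoints.

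Averaging spanning trees shows that the constant vector $15/112$ lies in the independence polytope of the first matroid. It lies in that of the second because each midpoint belongs to seven diagonals and $7\cdot15/112<1$.

By Edmonds's theorem [E], the intersection of two matroid independence polytopes is the convex hull of the common independent sets. So there is a common independent set with $15\cdot15$ elements. It consists of a spanning tree for each colour, which gives (ii). This proves Theorem C. ∎
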